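\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\mtp}{\mathrm{MTP}_2}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{Total positivity and estimation in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

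\begin{abstract}
We study how many observations are needed to estimate a distribution of $p$ binary variables that is known only to be multivariate totally positive of order two ($\mtp$). This model has dimension $2^p-1$ and allows interactions of every order. Nevertheless, we show that $\exp(p^{3/4+o(1)})$ observations suffice for any fixed accuracy in total variation, and that $\exp(cp^{2/5})$ observations are necessary. No Markov structure, support condition or bound on the interactions is assumed. The same sample size suffices for testing all conditional independence statements simultaneously, and for isotonic regression under an unknown $\mtp$ design. We also give versions for ordinal and continuous variables.
\end{abstract}

\noindent\emph{MSC subject classifications.} Primary 62H17, 60E15; secondary 62C20, 41A46.

\noindent\emph{Keywords.} Conditional independence, contingency tables, FKG inequality, metric entropy, positive dependence, sample complexity.

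\section{Introduction}\label{sec:intro}

This paper concerns the statistical value of assuming positive dependence. A density $\mu$ on a product of totally ordered sets is \emph{multivariate totally positive of order two} ($\mtp$) if
\begin{equation}\label{eq:mtp}
\mu(x)\mu(y)\;\le\;\mu(x\wedge y)\,\mu(x\vee y)\qquad\text{for all }x,y,
\end{equation}
with minima and maxima taken coordinatewise. The condition comes from the work of Fortuin, Kasteleyn and Ginibre \cite{FKG}, and its basic theory is due to Karlin and Rinott \cite{KR}. Fallat et al.\ \cite{Fallat} showed that it has strong consequences for conditional independence, including faithfulness under a support condition. They also examined by simulation how restrictive it is, and called for methods of estimation and testing under the constraint.

Such methods now exist in several settings. Likelihood inference was developed for binary variables by Bartolucci and Forcina \cite{BF} and by Lauritzen, Uhler and Zwiernik \cite{LUZ}, for Gaussian variables by Slawski and Hein \cite{SH}, and for log-concave densities by Robeva et al.\ \cite{RSTU}. H\"utter et al.\ \cite{HMRR} obtained minimax rates for two variables. For many binary variables, the available guarantees concern submodels, such as Ising models \cite{DMR} or sparse ferromagnetic models with latent variables \cite{BKM}.

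Here we consider the whole model. The $\mtp$ distributions on $\{0,1\}^p$ have positive volume in the probability simplex, so a count of parameters suggests that about $2^p$ observations are needed to estimate one of them. This is the correct order for associated distributions (Example~\ref{ex:assoc}), and the order remains exponential for monotone mass functions \cite{RV}. We show that $\mtp$ is different. For every fixed accuracy $\eps\le1/4$ in total variation and all large $p$, the number $n$ of observations required satisfies
\[
\exp\{c\,p^{2/5}\}\;\le\;n\;\le\;\exp\{C_\eps\,p^{3/4}\log^4p\}.
\]
To our knowledge, neither a bound of the form $2^{o(p)}$ nor a superpolynomial lower bound was known. The two exponents do not match, and we make no claim about computational efficiency.

The upper bound rests on the following observation. Every $\mtp$ distribution admits a pair of typical points, differing in roughly $\sqrt p$ coordinates, at which \eqref{eq:mtp} is nearly an equality and whose minimum and maximum are again typical. On the other hand, a very large family of distributions contains a large subfamily over which the log-probabilities at such points vary almost independently. Quantities that vary independently cannot be tied together by \eqref{eq:mtp} in this way unless they hardly vary at all.

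Several ingredients have earlier sources. Gozlan et al.\ \cite{GRST} and Madiman, Melbourne and Roberto \cite{MMR} used sequential couplings to compare the entropies of two vectors with those of their minimum and maximum; we use a perturbed version. Conditioning to reduce covariances follows Raghavendra and Tan \cite{RT}, and Smirnov \cite{Smirnov} recently proved related bounds for $\mtp$ laws. Low-degree approximation of monotone functions is due to Bshouty and Tamon \cite{BT}. It was studied under dependent distributions in \cite{KM}, and transferring such approximations through a sampler appears in \cite{CGMV,FYYZ}. Our lower bound adapts a device of Knuth \cite{Knuth} for counting matroids.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:basic} gives a coarse approximation of $\mtp$ distributions. Section~\ref{sec:examples} contains the examples behind the lower bound. In Section~\ref{sec:resample} we construct the pairs of points described above. The main result, Theorem~\ref{th:main}, is proved in Section~\ref{sec:entropy} and bounds the metric entropy of the model. Section~\ref{sec:stat} derives the statistical consequences, and Section~\ref{sec:discussion} lists open questions.

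\section{Preliminaries and notation}\label{sec:prelim}

Let $p\ge2$ and $\cX=\{0,1\}^p$. We write $|x|=\sum_i|x_i|$, so that $|x-y|$ is the Hamming distance. Distributions are identified with their mass functions, and are called \emph{positive} if they have no zeros. We write $\tv(\mu,\nu)=\frac12\sum_x|\mu(x)-\nu(x)|$, and $\KL$ for the Kullback--Leibler divergence. The letters $C,c$ denote positive absolute constants that may change between occurrences.

Let $\cM_p$ be the set of all $\mtp$ distributions on $\cX$, zeros being allowed. The \emph{packing number} $N(p,\eps)$ is the largest size of a subset of $\cM_p$ whose members have pairwise distances greater than $\eps$. Every element of $\cM_p$ is within distance $\eps$ of a member of such a largest subset.

We use the following facts from \cite{KR} and \cite[Propositions 3.2, 3.4, 3.5 and 5.2]{Fallat}. Products, marginals and monotone coarsenings preserve the $\mtp$ property. For a positive function it is enough to verify \eqref{eq:mtp} when $x$ and $y$ differ in two coordinates. If $X$ has a positive $\mtp$ distribution, then $\P(X_i=1\mid X_A=x_A)$ is non-decreasing in $x_A$.

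Throughout, $U$ is uniform on $[0,1]^p$, and $U^{(j)}$ is obtained from $U$ by redrawing its $j$th coordinate. A square-integrable $h$ has an orthogonal Efron--Stein decomposition $h=\sum_Sh_S$, where $h_S$ depends only on the coordinates in $S$. Its \emph{total influence} is
\[
\Inf(h)=\tfrac12\sum_j\E\{h(U)-h(U^{(j)})\}^2=\sum_S|S|\,\E h_S^2;
\]
see \cite[Chapter 8]{OD}.

For a matrix $M$, the Schatten norm $\|M\|_r$ is the $\ell_r$ norm of its singular values. These norms satisfy H\"older's inequality and are log-convex in $1/r$. Expanding $\|M\|_{2k}^{2k}=\operatorname{tr}(MM^T)^k$ for an integer $k$ shows that $\|M'\|_{2k}\le\|M\|_{2k}$ whenever $|M'_{xz}|\le M_{xz}$ for all $x,z$.

Finally, any random variable $W$ with $\E e^{-W}\le1$ satisfies
\begin{equation}\label{eq:tail}
\P(W<-t)\le e^{-t}\qquad\text{and}\qquad \E W_+\le \E W+1 .
\end{equation}

\section{Basic properties and a coarse approximation}\label{sec:basic}

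We first note that zeros can be removed at little cost.

\begin{lem}\label{lem:smooth}
For $\mu\in\cM_p$ and $0<\lambda\le1/2$ there is $\mu'\in\cM_p$ with $\tv(\mu,\mu')\le p\lambda$ and $\mu'(x)\ge\lambda^p$ for all $x$.
\end{lem}

\begin{proof}
Flip the coordinates independently with probability $\lambda$. The joint law of input and output is a product of $\mtp$ functions, so the law $\mu'$ of the output is $\mtp$. Both bounds are immediate.
\end{proof}

Let $\mu\in\cM_p$ be positive, and fix an ordering of the coordinates, to which the notation $x_{<i}$ refers. Put $m_i(x)=\mu(X_i=1\mid X_{<i}=x_{<i})\in(0,1)$, and define $\Phi:[0,1]^p\to\cX$ recursively by
\[
\Phi_i(u)=\one\{u_i\le m_i(\Phi(u))\}.
\]
Then $\Phi(U)$ has law $\mu$. Since each $m_i$ is non-decreasing, $\Phi$ is non-increasing. In a suitable ordering, redrawing one input changes few outputs on average.

\begin{prop}\label{prop:order}
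For every positive $\mu\in\cM_p$ there is an ordering such that
\[
\sum_j\E|\Phi(U)-\Phi(U^{(j)})|\;\le\; I_p:=4p(1+\log p).
\]
\end{prop}

\begin{proof}
Let $X=\Phi(U)$ and $T=|X|$. Given $X_{<j}$, redrawing $U_j$ changes $X_j$ with probability $2m_j(1-m_j)$. The two outputs are then ordered, so their expected distance is the difference between the conditional means of $T$ given $X_j=1$ and given $X_j=0$. Hence
\[
\E|\Phi(U)-\Phi(U^{(j)})|=2\,\E\,\cov(X_j,T\mid X_{<j}).
\]

Now choose the ordering uniformly at random, and include this choice in all expectations. Let $\chi_k$ be the expected conditional variance of $T$ given the first $k$ variables. Let $c_k$ be the conditional covariance of $T$ with the next variable. The covariances of $T$ with the $p-k$ remaining variables add up to its conditional variance, so $\E c_k=\chi_k/(p-k)$. A binary variable has variance at most $1/4$, and therefore
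\[
\chi_k-\chi_{k+1}\ge4\,\E c_k^2\ge 4\chi_k^2/(p-k)^2 .
\]
For $1\le k<p$ this gives
\[
\frac1{\chi_k}\ge\sum_{l<k}\frac4{(p-l)^2}\ge\frac{4k}{(p+1)(p-k+1)},
\]
whence $\E c_k\le p/k$. Also $\E c_0\le p/4$. Thus $2\sum_k\E c_k\le I_p$, and some ordering does at least as well as the average.
\end{proof}

From now on each positive $\mu\in\cM_p$ is equipped with such an ordering. The map $\Phi$ depends on $\mu$, but it can be approximated from a small set of functions that does not.

\begin{lem}\label{lem:lowdeg}
For each integer $D\ge1$ there is a set $\mathcal G$ of functions on $[0,1]^p$, with $\log|\mathcal G|\le p^{CD}$, having the following property. For every positive $\mu\in\cM_p$ and every $f:\cX\to[0,1]$, some $g\in\mathcal G$ satisfies
\[
\E\{f(\Phi(U))-g(U)\}^2\le \Inf(f\circ\Phi)/D+2/p .
\]
\end{lem}

\begin{proof}
Divide each axis into $p^2$ equal intervals. Let $\mathcal L$ be the span of all products of at most $D$ indicators of the form $\one\{u_j\in\text{an interval}\}$. Its dimension is at most $(p^3+1)^D$. Let $\mathcal G$ be a $p^{-1/2}$-net of its unit ball in $L^2$, of size at most $(1+2\sqrt p)^{\dim\mathcal L}$.

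Put $h=f\circ\Phi$, and let $\tilde h$ be its conditional expectation given the grid cell containing $U$. Redrawing $U$ within its cell can change $\Phi(U)$ only if some $U_i$ lies in the same interval as its threshold $m_i$. This has probability at most $1/p$, so $\E(h-\tilde h)^2\le1/p$.

Averaging over cells commutes with the Efron--Stein decomposition. Hence the components of $\tilde h$ with $|S|>D$ have total squared norm at most $\Inf(h)/D$. The sum of the other components lies in the unit ball of $\mathcal L$, and thus within $p^{-1/2}$ of some $g\in\mathcal G$. The three errors are orthogonal.
\end{proof}

\begin{prop}\label{prop:coarse}
For each integer $D\ge1$ there is a set $\mathcal Q$ of distributions on $\cX$, with $\log|\mathcal Q|\le p^{CD}$, such that every positive $\mu\in\cM_p$ satisfies
\[
\min_{Q\in\mathcal Q}\KL(\mu\,\|\,Q)\le 1+(8+2I_p/D)\log p .
\]
\end{prop}

\begin{proof}
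Apply Lemma~\ref{lem:lowdeg} to each coordinate function $f(x)=x_i$, obtaining $g_i\in\mathcal G$. Put $X=\Phi(U)$ and $\hat X_i=\one\{g_i(U)>1/2\}$. Since $\sum_i\Inf(\Phi_i)\le I_p/2$,
\[
\E|X-\hat X|\le4\sum_i\E\{\Phi_i(U)-g_i(U)\}^2\le8+2I_p/D .
\]
Let $Q$ be the law of $\hat X$ after each coordinate has been flipped independently with probability $1/(p+1)$. There are at most $|\mathcal G|^p$ such laws. The flipping kernel $q$ satisfies $q(x\mid\hat x)\ge e^{-1}p^{-|x-\hat x|}$. By the data processing inequality,
\[
\KL(\mu\,\|\,Q)\le\E\log\frac{\P(X\mid\hat X)}{q(X\mid\hat X)}\le1+\E|X-\hat X|\log p .\qedhere
\]
\end{proof}

This approximation says nothing about total variation until $D$ exceeds $p$. We shall use it with $D$ near $p^{3/4}$, where the divergence is about $p^{1/4}$.

\section{Examples of large positively dependent families}\label{sec:examples}

We begin by showing that association, the best known consequence of $\mtp$, gives no saving.

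\begin{ex}\label{ex:assoc}
Let $\mu$ be any distribution with mass at least $1/4$ at each of $(0,\dots,0)$ and $(1,\dots,1)$. For nontrivial increasing events $A$ and $B$,
\[
\cov(\one_A,\one_B)=\mu(A\cap B)\,\mu(A^c\cap B^c)-\mu(A\setminus B)\,\mu(B\setminus A)\ge\tfrac1{16}-\tfrac1{16}=0 .
\]
Hence $\mu$ is associated. Half of its mass is arbitrary, so estimating an associated distribution to a small fixed accuracy requires of order $2^p$ observations.\qed
\end{ex}

An $\mtp$ distribution can also contain an arbitrary function, although only with small amplitude and on a thin set.

\begin{ex}\label{ex:kink}
Let $m$ be even and $H=\{x\in\{0,1\}^m:|x|=m/2\}$. Take any $\omega:H\to\{0,1\}$ with $\omega(\one-x)=1-\omega(x)$, extend it by zero outside $H$, and put
\[
\mu_\omega(x)=\frac1{Z}\exp\left\{\frac{\bigl||x|-m/2\bigr|+\omega(x)}{\sqrt m}\right\}.
\]
The constant $Z$ does not depend on $\omega$, and $Z\le C2^m$ by Hoeffding's inequality.

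This distribution is $\mtp$. Indeed, let $x,y$ be incomparable and differ in two coordinates. If $x,y\in H$, the absolute value adds $2$ to the numerator on the right of \eqref{eq:mtp}, while $\omega$ adds at most $2$ on the left. Otherwise the absolute value contributes equally to both sides, and $\omega$ can contribute only on the right.\qed
\end{ex}

\begin{prop}\label{prop:lower}
For all large $p$ we have $\log N(p,1/2)\ge\exp(cp^{2/5})$.
\end{prop}

\begin{proof}
In Example~\ref{ex:kink} the function $\omega$ has $|H|/2$ free bits, and $|H|\ge2^m/\sqrt{2m}$. By the Gilbert--Varshamov bound, there are at least $\exp(|H|/16)$ choices of $\omega$ any two of which differ at $|H|/4$ or more points. For two such choices,
\[
\sum_x\bigl(\sqrt{\mu_\omega(x)}-\sqrt{\mu_{\omega'}(x)}\bigr)^2\ge\frac{|H|}{4Z}\bigl(e^{1/(2\sqrt m)}-1\bigr)^2\ge c\,m^{-3/2}.
\]
Take $\lfloor p/m\rfloor$ independent blocks with law $\mu_\omega$, and make any remaining coordinates uniform. The resulting distributions belong to $\cM_p$ and have pairwise Hellinger affinities at most $\exp(-c\lfloor p/m\rfloor m^{-3/2})$. This is below $1/2$ when $m$ is the largest even integer not exceeding a small multiple of $p^{2/5}$. Total variation distance is at least one minus the affinity.
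\end{proof}

\section{Resampling and total positivity}\label{sec:resample}

Fix a positive $\nu\in\cM_p$, with its ordering and its map $\Phi$, and let $0<\sigma\le1/2$. Mark the coordinates independently with probability $\sigma$, and obtain $U'$ from $U$ by redrawing the marked ones. We call
\[
X=\Phi(U),\qquad Y=\Phi(U')
\]
the \emph{resampled pair} of $\nu$. Both vectors have law $\nu$. Redrawing the marked coordinates one at a time and using Proposition~\ref{prop:order} gives
\begin{equation}\label{eq:hamming}
\E|X-Y|\le\sigma I_p .
\end{equation}
We put $\kappa=4\sigma^2I_p$, and let $Z$ stand for any of $Y$, $X\vee Y$ and $X\wedge Y$.

Let $\cF_i$ be generated by $(X_{<i},Y_{<i})$, and write $a_i=m_i(X)$ and $b_i=m_i(Y)$. Given $\cF_i$, the variables $X_i,Y_i$ have means $a_i,b_i$. They are monotonically coupled with probability $1-\sigma$, and independent otherwise.

Let $w_Z$ be the product over $i$ of the conditional probabilities, given $\cF_i$, of the realized values of $Z_i$. Put $L_Z=\log\{w_Z/\nu(Z)\}$, so that $L_Y=0$. Successive conditioning shows that $\E e^{-L_Z}=1$. Moreover, $-\E\log w_Z$ is at most the entropy of $Z$, because $Z_{<i}$ is $\cF_i$-measurable. Hence
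\begin{equation}\label{eq:LZ}
\E L_Z\ge\KL(\operatorname{law}(Z)\,\|\,\nu)\ge0 .
\end{equation}
Finally, the slack in \eqref{eq:mtp} is
\[
J=\log\frac{\nu(X\vee Y)\,\nu(X\wedge Y)}{\nu(X)\,\nu(Y)}\ge0 .
\]

Our first result says that the slack is small, and that the maximum and minimum are typical, for $\sigma$ almost as large as $p^{-1/2}$.

\begin{prop}\label{prop:tight}
We have $\E J+\E L_{X\vee Y}+\E L_{X\wedge Y}\le\kappa$. In particular, $\E J\le\kappa$, $\E L_Z\le\kappa$ and $\tv(\operatorname{law}(Z),\nu)\le\sqrt\kappa$.
\end{prop}

\begin{proof}
Let $\eta$ be the binary entropy function. At step $i$ write $a=\min(a_i,b_i)$, $b=\max(a_i,b_i)$ and $d=\sigma a(1-b)$. Given $\cF_i$, the means of $X_i\vee Y_i$ and $X_i\wedge Y_i$ are $b+d$ and $a-d$, and $\P(X_i\ne Y_i\mid\cF_i)=b-a+2d$. Therefore
\begin{align*}
\E(J+L_{X\vee Y}+L_{X\wedge Y})&=\E\log\frac{w_{X\vee Y}\,w_{X\wedge Y}}{\nu(X)\,\nu(Y)}\\
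&=\sum_i\E\{\eta(a)+\eta(b)-\eta(a-d)-\eta(b+d)\}.
\end{align*}
By concavity, the expression in braces is at most
\[
d\{\eta'(a-d)-\eta'(b+d)\}=d\int_{a-d}^{b+d}\frac{ds}{s(1-s)}\le4\sigma(b-a+2d),
\]
since $s\ge a/2$ and $1-s\ge(1-b)/2$ on the interval of integration. The sum is thus at most $4\sigma\E|X-Y|\le\kappa$. The remaining claims follow from \eqref{eq:LZ} and Pinsker's inequality.
\end{proof}

The second result says that $X$ and $Z$, although close, behave in one respect like independent points. An inner product kernel that is extremely small at independent points is also small at $(X,Z)$.

\begin{prop}\label{prop:decouple}
Assume $\kappa\le1$ and put $k=\lceil2\sigma^{-1}\log p\rceil$. Let $\Gamma(x,z)=\langle A(x),B(z)\rangle$, where $A$ and $B$ map $\cX$ into the unit ball of a Euclidean space. Then for all $t,\delta>0$,
\[
\P(|\Gamma(X,Z)|>t)\le\kappa+\delta+\frac{2e^{2/\delta}}{t}\Bigl\{\sum_{x,z}\nu(x)\nu(z)\Gamma(x,z)^2\Bigr\}^{1/(2k)} .
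\]
\end{prop}

\begin{proof}
We dominate most of the law of $(X,Z)$ by a matrix with a bounded Schatten norm.

\emph{A modified pair.} Construct a second pair from the same random inputs, with one change: at a marked coordinate, compare $U'_i$ with $a_i$ instead of $b_i$. Its law is $P^*(x,y)=\prod_iP_i^*(x_i,y_i)$. Here $P_i^*$ depends on $(x_{<i},y_{<i})$. It is the mixture of the monotone coupling with means $(a_i,b_i)$, with weight $1-\sigma$, and the independent coupling with means $(a_i,a_i)$, with weight $\sigma$.

The two pairs agree on the event $G_1$ that no marked $U_i'$ lies between $a_i$ and $b_i$. By \eqref{eq:hamming},
\[
\P(G_1^c)\le\sigma\sum_i\E|a_i-b_i|\le\sigma\E|X-Y|\le\kappa .
\]

Let $z=z(x,y)$ be $y$, $x\vee y$ or $x\wedge y$, according to the choice of $Z$. Let $w^*(x,y)=\prod_iP_i^*(z_i)$ be the product of the marginal probabilities of the $z_i$. Successive conditioning gives $\E\{w^*(X,Y)/w_Z\}=1$. With \eqref{eq:tail} and Proposition~\ref{prop:tight}, this yields
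\[
\E\Bigl(\log\frac{w^*(X,Y)}{\nu(Z)}\Bigr)_+\le1+\E(L_Z)_+\le3 .
\]
Hence $G_2=\{w^*(X,Y)\le e^{3/\delta}\nu(Z)\}$ has probability at least $1-\delta$. Writing $G=G_1\cap G_2$, we obtain
\begin{equation}\label{eq:dominate}
\P(X=x,Z=z,G)\le e^{2/\delta}M_{xz}\sqrt{\nu(x)\nu(z)},
\qquad
M_{xz}=\sum_{y:\,z(x,y)=z}\frac{P^*(x,y)}{\sqrt{\nu(x)\,w^*(x,y)}} .
\end{equation}

\emph{One coordinate.} Fix the past and write $a=a_i$, $b=b_i$. The $2\times2$ matrix with entries
\begin{equation}\label{eq:site}
P_i^*(x_i,z_i)\big/\sqrt{P_i^*(x_i)\,P_i^*(z_i)}
\end{equation}
has singular values $1$ and $|\rho|$, where $\rho$ is the correlation of $x_i$ and $z_i$ under $P_i^*$. We claim that $\rho^2\le1-\sigma/2$.

For $z=y$, the covariance is at most $(1-\sigma)\sqrt{a(1-a)b(1-b)}$ in absolute value, and the variance of $y_i$ is at least $(1-\sigma)b(1-b)$. Thus $\rho^2\le1-\sigma$. For $z=x\vee y$, the mean $r$ of $z_i$ is at least $a+\sigma a(1-a)$, and so
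\[
1-\rho^2=\frac{r-a}{r(1-a)}\ge\frac{\sigma}{1+\sigma(1-a)}\ge\frac\sigma2 .
\]
The case $z=x\wedge y$ follows by exchanging $0$ and $1$. By the choice of $k$, the matrix \eqref{eq:site} therefore has Schatten $2k$-norm at most $(1+1/p)^{1/(2k)}$.

\emph{All coordinates.} Expand $\operatorname{tr}(MM^T)^k$ as a sum over cycles $x^1,z^1,\dots,x^k,z^k,x^1$, with one vector $y$ for each of the $2k$ links. Every term is a product over coordinates of non-negative factors, and the $i$th factor involves only coordinates up to $i$.

Sum over the last coordinate of all the vectors, keeping the earlier coordinates fixed. The result is the trace of a product of $2k$ matrices of the form \eqref{eq:site} or their transposes. By H\"older's inequality it is at most $1+1/p$, whatever the earlier coordinates are. Repeating this for each coordinate in reverse order gives
\[
\|M\|_{2k}^{2k}\le(1+1/p)^p\le e .
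\]

\emph{Conclusion.} Let $\tilde\Gamma_{xz}=\sqrt{\nu(x)\nu(z)}\,\Gamma(x,z)$. This matrix is a product of two matrices with Frobenius norm at most one, so $\|\tilde\Gamma\|_1\le1$. If $1/q=1-1/(2k)$, log-convexity gives $\|\tilde\Gamma\|_q\le\|\tilde\Gamma\|_2^{1/k}$. Attaching the signs of $\tilde\Gamma$ to the entries of $M$ does not increase $\|M\|_{2k}$. Hence \eqref{eq:dominate} and H\"older's inequality give
\[
\E\{|\Gamma(X,Z)|\one_G\}\le e^{2/\delta}\|M\|_{2k}\|\tilde\Gamma\|_q\le2e^{2/\delta}\|\tilde\Gamma\|_2^{1/k}.
\]
Markov's inequality and $\P(G^c)\le\kappa+\delta$ complete the proof.
\end{proof}

\section{Metric entropy and total positivity}\label{sec:entropy}

We need one more lemma. Suppose that $\gamma_1+\gamma_2\le\gamma_3$ for three integrable variables with a common law, and that $\E e^{-\gamma_1}\le1$. Taking expectations and using Jensen's inequality shows that all three vanish. The lemma is a stable form of this remark.

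\begin{lem}\label{lem:three}
Let $0<\delta\le1/2$ and $M\ge2$. Let $\gamma,\gamma_1,\gamma_2,\gamma_3$ be random variables bounded above by $M$, with $\E e^{-\gamma}\le1$. Suppose that the law of each $\gamma_j$ is within total variation distance $\delta$ of the law of $\gamma$, and that
\[
\P(\gamma_1+\gamma_2>\gamma_3+5\delta)\le20\delta .
\]
Then $\E\min(\gamma^2,1)\le C\delta\log(M/\delta)$.
\end{lem}

\begin{proof}
The function $\psi(s)=\sum_{j\ge1}\min(2^{-j}s,2)$ is increasing, concave and $1$-Lipschitz, and it satisfies
\[
\psi(2s)-\psi(s)=\min(s,2).
\]
Put $B=\log(1/\delta)$. The oscillation of $\psi$ on $[-2B,2M]$ is at most $C\log(M/\delta)$.

Write $\bar s=\max(s,-B)$. By \eqref{eq:tail}, outside an event of probability $24\delta$ we have $\bar\gamma_1+\bar\gamma_2\le\bar\gamma_3+5\delta$, and then
\[
\tfrac12\psi(2\bar\gamma_1)+\tfrac12\psi(2\bar\gamma_2)\le\psi(\bar\gamma_1+\bar\gamma_2)\le\psi(\bar\gamma_3)+5\delta .
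\]
Take expectations and replace each $\gamma_j$ by $\gamma$. The exceptional event and the replacements each cost at most $C\delta$ times the oscillation. Thus
\[
\E\min(\gamma,2)\le\E\{\psi(2\bar\gamma)-\psi(\bar\gamma)\}\le C\delta\log(M/\delta).
\]
Finally, $\min(s,2)\ge1-e^{-s}+e^{-1}\min(s^2,1)$ for all real $s$, and $\E(1-e^{-\gamma})\ge0$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{th:main}
For all $p\ge2$ and $0<\eps\le1/2$,
\[
\log N(p,\eps)\;\le\;\exp\bigl\{C\eps^{-2}p^{3/4}\log^4(4p/\eps)\bigr\}.
\]
\end{thm}

\begin{proof}
Put $\ell=\log(4p/\eps)$ and $\delta=c_0\eps^2/\ell$, where the absolute constant $c_0\in(0,1)$ is fixed in the last step. If $\delta<p^{-1/4}$, the claim follows from the volume bound $N(p,\eps)\le(1+1/\eps)^{2^p}$. We therefore assume that $\delta\ge p^{-1/4}$, and set
\begin{gather*}
D=\Bigl\lceil\frac{p^{3/4}\ell}{\delta}\Bigr\rceil,\qquad
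K=\frac{2+(8+2I_p/D)\log p}{\delta},\qquad
\sigma=\frac{\delta}{2\sqrt{I_p}},\qquad
k=\Bigl\lceil\frac{2\log p}{\sigma}\Bigr\rceil,\\
R=2+\frac{p\ell}{\delta},\qquad
\theta=\frac{\delta e^{-K}}{R},\qquad
t=\frac{\theta\delta}{p\ell},\qquad
\Lambda=e^K\Bigl(\frac{2e^{2/\delta}}{t\delta}\Bigr)^{2k}\log R .
\end{gather*}
Then $\kappa=\delta^2$, $K\le C\ell p^{1/4}$ and $k\le C\ell^{3/2}p^{1/2}/\delta$. Consequently
\begin{equation}\label{eq:size}
\log\Lambda\le Ck(K+\ell+1/\delta)\le C\eps^{-2}p^{3/4}\ell^4,
\qquad D\log p\le C\eps^{-2}p^{3/4}\ell^4 .
\end{equation}

\emph{Step 1: a common coarse approximation.} Take a subset of $\cM_p$ with pairwise distances greater than $\eps$, and apply Lemma~\ref{lem:smooth} with $\lambda=\eps/(4p)$ to its members. The new distributions have pairwise distances greater than $\eps/2$. Each of them has $F_\mu:=\log\mu$ with values in $[-p\ell,0]$.

Group these distributions according to the $Q\in\mathcal Q$ supplied by Proposition~\ref{prop:coarse}. By \eqref{eq:size}, it is enough to show that each group $\mathcal P$ satisfies $\log|\mathcal P|\le\Lambda$. Fix a nonempty group and its $Q$. By \eqref{eq:tail} and Markov's inequality, every $\nu\in\mathcal P$ satisfies
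\begin{equation}\label{eq:omega}
\nu(\Omega_\nu)\ge1-\delta,\qquad\text{where }\ \Omega_\nu=\{x:\nu(x)\le e^KQ(x)\}.
\end{equation}

\emph{Step 2: an extremal subfamily.} For nonempty $\cS\subseteq\mathcal P$ define
\[
\Psi(\cS)=\frac1{(p\ell)^2}\sum_zQ(z)\,\var_{\mu\in\cS}F_\mu(z)\in[0,1],
\]
where $\mu$ is uniform on $\cS$. Choose $\cS$ to maximize $\log|\cS|-\Lambda\Psi(\cS)$. Then $\log|\mathcal P|\le\log|\cS|+\Lambda$, so it remains to prove that $|\cS|=1$.

Let $\bar F$ be the average of $F_\mu$ over $\cS$. For a point $x$, divide $\cS$ into at most $R$ classes according to the value of $\lfloor F_\mu(x)/\delta\rfloor$. For $\nu\in\cS$, let $\cS_\nu(x)$ be the class containing $\nu$, and put
\[
\pi_\nu(x)=\frac{|\cS_\nu(x)|}{|\cS|},\qquad
\Delta_\nu(x,z)=\frac1{|\cS_\nu(x)|}\sum_{\mu\in\cS_\nu(x)}F_\mu(z)-\bar F(z).
\]
Maximality gives $\Psi(\cS)-\Psi(\cS_\nu(x))\le\Lambda^{-1}\log\{1/\pi_\nu(x)\}$. Average this inequality over $\nu\in\cS$. The right side becomes at most $\Lambda^{-1}\log R$. By the law of total variance, the left side becomes $(p\ell)^{-2}$ times the $Q$-average of the variance between classes. Keeping the contribution of one class, we find that for all $x$ and $\nu$,
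\begin{equation}\label{eq:flat}
\sum_zQ(z)\,\pi_\nu(x)\,\Delta_\nu(x,z)^2\le(p\ell)^2\,\frac{\log R}{\Lambda}.
\end{equation}

\emph{Step 3: passing to the resampled pair.} Draw $\nu$ uniformly from $\cS$, and let $(X,Y)$ be its resampled pair. For fixed $\nu$ consider
\[
\Gamma_\nu(x,z)=\frac{\pi_\nu(x)\Delta_\nu(x,z)}{p\ell}\,\one\{z\in\Omega_\nu\}.
\]
This is the inner product, for the uniform measure on $\cS$, of the functions
\[
\mu\mapsto\one\{\mu\in\cS_\nu(x)\}\qquad\text{and}\qquad
\mu\mapsto\frac{F_\mu(z)-\bar F(z)}{p\ell}\,\one\{z\in\Omega_\nu\}.
\]
Both have norm at most one. By \eqref{eq:flat} and the definition of $\Omega_\nu$,
\[
\sum_{x,z}\nu(x)\nu(z)\Gamma_\nu(x,z)^2\le e^K\Lambda^{-1}\log R .
\]
Proposition~\ref{prop:decouple} and the choice of $\Lambda$ now give $\P(|\Gamma_\nu(X,Z)|>t)\le3\delta$ for each of the three choices of $Z$. By Proposition~\ref{prop:tight} and \eqref{eq:omega}, we also have $\P(Z\notin\Omega_\nu)\le2\delta$ and $\P(J>\delta)\le\delta$.

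For each $x$, at most a fraction $R\theta$ of the members $\nu$ have $\pi_\nu(x)<\theta$. Hence
\[
\P(\pi_\nu(X)<\theta)\le\P(X\notin\Omega_\nu)+\sum_xe^KQ(x)R\theta\le2\delta .
\]
Since $t=\theta\delta/(p\ell)$, it follows that with probability at least $1-18\delta$,
\begin{equation}\label{eq:good}
J\le\delta\qquad\text{and}\qquad|\Delta_\nu(X,Z)|\le\delta\ \text{ for }Z=Y,\ X\vee Y,\ X\wedge Y .
\end{equation}

\emph{Step 4: applying total positivity to the other members.} Every $\mu\in\cS_\nu(X)$ satisfies
\[
F_\nu(X)-\delta+F_\mu(Y)\le F_\mu(X)+F_\mu(Y)\le F_\mu(X\vee Y)+F_\mu(X\wedge Y).
\]
Averaging over this class gives, on the event \eqref{eq:good},
\[
F_\nu(X)+\bar F(Y)\le\bar F(X\vee Y)+\bar F(X\wedge Y)+4\delta .
\]
On the same event,
\[
F_\nu(X\vee Y)+F_\nu(X\wedge Y)\le F_\nu(X)+F_\nu(Y)+\delta .
\]
Adding these inequalities and writing $\gamma_\nu=F_\nu-\bar F$, we obtain
\[
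\gamma_\nu(X\vee Y)+\gamma_\nu(X\wedge Y)\le\gamma_\nu(Y)+5\delta .
\]

By Proposition~\ref{prop:tight}, the law of each of these three variables is within $\delta$ of that of $\gamma=\gamma_\nu(X)$. The inequality between geometric and arithmetic means gives $\E e^{-\gamma}=\sum_xe^{\bar F(x)}\le1$. Lemma~\ref{lem:three} therefore applies with $M=p\ell$. As $\delta\ge p^{-1/4}$, it yields $\E\min(\gamma^2,1)\le C\delta\ell$, with $C$ independent of $c_0$. We fix $c_0$ so that this is at most $\eps^2/16$.

Let $r_\nu=\sum_x\{\nu(x)-e^{\bar F(x)}\}_+$. The average of $r_\nu$ over $\cS$ is
\[
\E(1-e^{-\gamma})_+\le\E\min(|\gamma|,1)\le\eps/4 .
\]
If $|\cS|\ge2$, there are thus distinct $\nu,\nu'\in\cS$ with $r_\nu+r_{\nu'}\le\eps/2$. But then
\[
1-\tv(\nu,\nu')=\sum_x\min(\nu,\nu')\ge\sum_x\bigl\{\min(\nu,e^{\bar F})+\min(\nu',e^{\bar F})-e^{\bar F}\bigr\}\ge1-r_\nu-r_{\nu'},
\]
which contradicts $\tv(\nu,\nu')>\eps/2$. Hence $|\cS|=1$.
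\end{proof}

\section{Estimation and testing under total positivity}\label{sec:stat}

In this section $0<\eps\le1/2$, the observations are independent and identically distributed, and
\[
n_0(p,\eps)=\exp\bigl\{C\eps^{-2}p^{3/4}\log^4(4p/\eps)\bigr\}
\]
for a sufficiently large absolute constant $C$.

We use the minimum distance estimator \cite[Chapter 6]{DL}. Given $N$ candidate distributions $\nu_j$ and $n$ observations from any $\mu$, it selects a candidate $\hat\mu$ such that, with probability at least $1-\alpha$,
\begin{equation}\label{eq:yatracos}
\tv(\hat\mu,\mu)\le3\min_j\tv(\nu_j,\mu)+C\sqrt{\log(2N/\alpha)/n}.
\end{equation}

\subsection{Binary distributions}

The upper bound below also covers distributions that are only approximately $\mtp$.

\begin{thm}\label{th:estimation}
\begin{enumerate}
\item[(i)] If $n\ge n_0(p,\eps)\log(2/\alpha)$, there is an estimator $\hat\mu$ with values in $\cM_p$ such that, for every distribution $\mu$ on $\cX$, with probability at least $1-\alpha$,
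\[
\tv(\hat\mu,\mu)\le3\inf_{\nu\in\cM_p}\tv(\nu,\mu)+\eps .
\]
\item[(ii)] For all large $p$, an estimator with $\P_\mu\{\tv(\hat\mu,\mu)\le1/4\}\ge2/3$ for every $\mu\in\cM_p$ must use at least $\exp(cp^{2/5})$ observations.
\end{enumerate}
\end{thm}

\begin{proof}
For (i), apply \eqref{eq:yatracos} to a largest $\eps/4$-packing of $\cM_p$ and use Theorem~\ref{th:main}.

In (ii), the estimator identifies a uniformly chosen member of the packing in Proposition~\ref{prop:lower} with probability at least $2/3$. Each observation has entropy at most $p\log2$. Fano's inequality therefore gives $np\log2\ge\frac23\log N(p,1/2)-\log2$.
\end{proof}

\subsection{Conditional independence}

For disjoint sets $A,B,S$ of variables, let
\[
d_\mu(A,B\mid S)=\tv(\mu_{A\cup B\cup S},\ \mu_{A\mid S}\,\mu_{B\cup S}).
\]
This vanishes exactly when $X_A$ and $X_B$ are conditionally independent given $X_S$. Without restrictions on $\mu$, testing a single such statement can require $2^{\Omega(p)}$ observations, even if $A$ and $B$ are singletons \cite{CDKS}.

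\begin{cor}\label{cor:ci}
Let $n\ge n_0(p,\eps)\log(2/\alpha)$. There is a simultaneous test of all conditional independence statements with the following property. For every $\mu\in\cM_p$, with probability at least $1-\alpha$, it retains every true statement and rejects every statement with $d_\mu(A,B\mid S)>8\eps$.
\end{cor}

\begin{proof}
For any two distributions $\mu$ and $\nu$, the triangle inequality gives
\[
\tv(\mu_{A\mid S}\mu_{B\cup S},\,\nu_{A\mid S}\nu_{B\cup S})\le\tv(\mu,\nu)+\tv(\mu_{A\mid S}\nu_S,\,\nu_{A\cup S})\le3\,\tv(\mu,\nu).
\]
Hence $|d_\mu-d_\nu|\le4\,\tv(\mu,\nu)$ for every statement. Reject when $d_{\hat\mu}>4\eps$, with $\hat\mu$ from Theorem~\ref{th:estimation}.
\end{proof}

\subsection{Ordinal and continuous variables}

Since zeros are allowed in $\cM_p$, other state spaces reduce to the binary case.

\begin{cor}\label{cor:ordinal}
\begin{enumerate}
\item[(i)] For $p$ ordinal variables with $r_1,\dots,r_p\ge2$ levels, Theorem~\ref{th:main}, Theorem~\ref{th:estimation}(i) and Corollary~\ref{cor:ci} hold with $p$ replaced by $h=\sum_i(r_i-1)$.
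\item[(ii)] Let $X$ have an arbitrary $\mtp$ density on $(0,1)^p$. From $n\ge n_0(\lceil p/\eps\rceil,\eps)\log(2/\alpha)$ observations one can construct a law that, with probability at least $1-\alpha$, is the law of some $\hat X$ with $\E\max_i|X_i-\hat X_i|\le2\eps$.
\end{enumerate}
\end{cor}

\begin{proof}
Encode each variable by the indicators that it exceeds each of its levels other than the last. This map into $\{0,1\}^h$ is injective and preserves $\wedge$ and $\vee$. It therefore carries $\mtp$ distributions isometrically into $\cM_h$. This gives the packing bound, and the other two results follow from it as before.

For (ii), divide each axis into $\lceil1/\eps\rceil$ equal intervals. The coarsened distribution is $\mtp$ and has $h\le p/\eps$. Estimate it by (i), and spread the estimated mass uniformly over each cell.
\end{proof}

\subsection{Isotonic regression}

Bshouty and Tamon \cite{BT} showed that increasing Boolean functions can be learned from subexponentially many observations when the covariates are independent. This remains true for every $\mtp$ design, even an unknown one.

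\begin{cor}\label{cor:iso}
Let $X$ have an unknown law $\mu\in\cM_p$. Let $W$ be binary with $\P(W=1\mid X)=f(X)$ for an unknown non-decreasing $f$. From $n\ge n_0(p,\eps)\log(2/\alpha)$ observations of $(X,W)$ one can construct $\hat f$ such that $\sum_x\mu(x)|\hat f(x)-f(x)|\le\eps$ with probability at least $1-\alpha$.
\end{cor}

\begin{proof}
It is enough to obtain error $C\eps$. We may assume $\eps^2\ge1/p$, since otherwise $n_0\ge C2^p/\eps^2$ and the empirical distribution suffices.

By Theorem~\ref{th:main} and Lemma~\ref{lem:smooth}, $\mu$ is within $2\eps$ of one of $N(p,\eps)$ fixed positive distributions $\nu\in\cM_p$. With $\Phi$ the map of this $\nu$, the function $h=f\circ\Phi$ is monotone and takes values in $[0,1]$. Monotonicity and Bessel's inequality give
\[
\Inf(h)\le\tfrac12\sum_j\E|h(U)-h(U^{(j)})|=2\sum_j|\cov(h(U),U_j)|\le\sqrt p .
\]
Apply Lemma~\ref{lem:lowdeg} with $D=\lceil\sqrt p/\eps^2\rceil$. For some $g\in\mathcal G$, the function $x\mapsto\E\{g(U)\mid\Phi(U)=x\}$, truncated to $[0,1]$, is within $2\eps$ of $f$ in $L^2(\nu)$.

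The possible laws of $(X,W)$ are thus covered to accuracy $4\eps$ by $N(p,\eps)|\mathcal G|$ candidates. Select one by \eqref{eq:yatracos}, and let $\hat f$ be its regression function. The error of $\hat f$ in $L^1(\mu)$ is at most four times the total variation error of the selected law.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have shown that total positivity alone reduces the sample size needed for a $p$-way binary table from $2^p$ to a stretched exponential in $p$. This quantifies how restrictive the constraint is: the model has full dimension, but at any fixed accuracy its metric entropy is $2^{o(p)}$. Proposition~\ref{prop:lower} shows that polynomial sample sizes require further assumptions, such as a sparse Markov structure.

The correct exponent lies between $2/5$ and $3/4$, and we have not determined it. In our proof $p^{3/4}$ is the product of two factors. A factor $p^{1/2}$ is the reciprocal of the resampling rate allowed by Proposition~\ref{prop:tight}. A factor $p^{1/4}$ is the divergence left by Proposition~\ref{prop:coarse}. A better coarse approximation would therefore improve the exponent, but the present argument cannot take it below $1/2$.

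Our estimator searches a very large finite set. It would be useful to know whether a comparable guarantee holds for the maximum likelihood estimator of \cite{BF,LUZ}, or for any procedure that runs in subexponential time.

\end{document}
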